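\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conA}{Condition $\mathfrak A$}
\newtheorem*{conB}{Condition $\mathfrak B$}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\cF}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}
\title[A short proof of the strong rate for tamed schemes]{Tamed Euler--Maruyama
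schemes for singular SDEs: A short proof of the strong rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\^e and Ling obtained a strong convergence rate for tamed Euler--Maruyama
schemes with a drift in the Krylov--R\"ockner class and an elliptic diffusion
coefficient having H\"older and Sobolev regularity. We give a short proof of
their theorem. An explicit Gaussian corrector turns the quadrature error into a
martingale plus a small remainder, and the spatial variation of the diffusion
coefficient is treated as a second tamed drift. Stochastic sewing, control
functions and Girsanov's theorem are not needed. The argument also gives more:
the discretization error is of order $n^{-1/2}$ in all moments, without a
logarithm and for every H\"older exponent, and the drift may be truncated at the
level $\sqrt n$.
\end{abstract}
\maketitle

\section{Introduction}

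This article gives a short proof of the strong error estimate of L\^e and Ling
\cite{LL} for explicit approximations of stochastic differential equations
(SDEs) with integrable drift. The equation is
\begin{equation}\label{sde}
 dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dB_t,\qquad X_0=x_0,\quad t\in[0,1].
\end{equation}
Here $B$ is an $(\cF_t)$-Brownian motion in $\Rd$, $d\ge1$, the matrix $\sigma$
is bounded and uniformly elliptic, and $b$ obeys the strict
Ladyzhenskaya--Prodi--Serrin condition
\begin{equation}\label{lps}
 b\in L_q([0,1];L_p(\Rd)),\qquad p,q\in[2,\infty),\qquad \frac dp+\frac2q<1.
\end{equation}
Strong well-posedness is due to Krylov and R\"ockner \cite{KR} for additive
noise, and to Zhang \cite{Zha} and Xia, Xie, Zhang and Zhao \cite{XXZZ} for
weakly differentiable $\sigma$.

Since $b$ is unbounded, one replaces it by an approximation $b^n$ before
discretizing. With $k_n(t)=\lfloor nt\rfloor/n$, the \emph{tamed
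Euler--Maruyama scheme} reads
\begin{equation}\label{scheme}
 dX^n_t=b^n(t,X^n_{k_n(t)})\,dt+\sigma(t,X^n_{k_n(t)})\,dB_t,
 \qquad X^n_0=x^n_0 .
\end{equation}
The main theorem of \cite{LL} (Theorem 2.2 there) states that if
$\sigma\sigma^*$ is $\alpha$-H\"older continuous and
$\nabla\sigma\in L_{q_0}([0,1];L_{p_0}(\Rd))$ with $d/p_0+2/q_0<1$, then
\begin{equation}\label{LLrate}
 \Big\|\sup_{t\le1}|X^n_t-X_t|\Big\|_{L_{\gamma\bar p}(\Omega)}
 \le N\Big[\|x^n_0-x_0\|_{L_{\bar p}(\Omega)}+n^{-\frac\alpha2}
 +n^{-\frac12}\log n+\varpi_n(\bar p)\Big]
\end{equation}
for $\gamma\in(0,1)$ and $1<\bar p<p\wedge\frac2d(p\wedge p_0)$. The quantity
$\varpi_n$, recalled in Definition \ref{def.rate}, is the cost of replacing $b$
by $b^n$. We prove \eqref{LLrate} for all $\bar p\ge1$, with $n^{-1/2}$ in place
of the two middle terms and under a weaker condition on $b^n$.

We mention only the closest earlier work. Gy\"ongy and Krylov \cite{GK} proved
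convergence in probability of the Euler--Maruyama scheme for irregular drifts.
The rate $\frac12-\eps$ for bounded drifts was established in increasing
generality in \cite{DG,BDG,DGL}, the last two papers using stochastic sewing.
Under \eqref{lps} and for additive noise, Jourdain and Menozzi \cite{JM} found a
rate for the densities. After \cite{LL}, L\^e \cite{Le} extended the rate
\eqref{LLrate} to all moments by combining a John--Nirenberg inequality with the
stability estimates of Galeati and Ling \cite{GL}. The recent extension to
L\'evy noise in \cite{ZZ} again uses critical stochastic sewing and a change of
measure, and it retains both middle terms of \eqref{LLrate}.

Section \ref{sec.main} contains the hypotheses, the results and an outline of
the method. Section \ref{sec.prelim} lists the facts which we quote and
constructs a majorant for the coefficients. All estimates on the scheme are
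proved in Section \ref{sec.discrete}, and Section \ref{sec.proof} concludes.

\section{Main results}\label{sec.main}

We write $f_t(x)=f(t,x)$, $a=\sigma\sigma^*$ and
$\LL^q_p=L_q([0,1];L_p(\Rd))$. Vectors, matrices and tensors carry the Euclidean
norm $|\cdot|$, and $a:\nabla^2=\sum_{i,j}a^{ij}\partial^2_{ij}$. The norm
$\|f\|_\infty=\sup_x|f(x)|$ is a true supremum, as it must be for a scheme which
can start from a deterministic point. We put
\[
 h=1/n,\qquad t_i=ih,\qquad I_i=[t_i,t_{i+1}).
\]

\begin{conA}
The function $\sigma:[0,1]\times\Rd\to\R^{d\times d}$ is Borel, continuous in
$x$, and satisfies $K_1^{-1}I\le a\le K_1I$. Moreover:
\begin{enumerate}
\item[\textbf{1.}] $|a_t(x)-a_t(y)|\le K_2|x-y|^\alpha$ for all $t,x,y$, where
$\alpha\in(0,1]$;
\item[\textbf{2.}] the weak spatial gradient satisfies
$\|\nabla\sigma\|_{\LL^{q_0}_{p_0}}\le K_3$, where $p_0\in[2,\infty)$,
$q_0\in(2,\infty]$ and $\frac d{p_0}+\frac2{q_0}<1$.
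\end{enumerate}
\end{conA}

\begin{conB}
The initial values $x_0,x^n_0$ are $\cF_0$-measurable, the drifts $b,b^n$ are
Borel, and \eqref{lps} holds. For all $n$ and $0\le i<n$,
\begin{equation}\label{tame}
 \|b^n\|_{\LL^q_p}\le K_4,\qquad \int_{I_i}\|b^n_r\|_\infty^2\,dr\le K_5^2 .
\end{equation}
\end{conB}

Both conditions are in force throughout. As in \cite{LL}, we take the solution
$X$ of \eqref{sde} as given.

\begin{definition}\label{def.rate}
Fix $\lambda\ge\lambda_0$, with $\lambda_0$ as in Lemma \ref{lem.U}. Let
$U:[0,1]\times\Rd\to\Rd$, which depends on $n$, solve\footnote{In
\cite[Definition 2.1]{LL} the transport term is printed with a component of
$b^n$. The equation used in the proof there is \eqref{pde}.}
\begin{equation}\label{pde}
 \partial_tU+\tfrac12a:\nabla^2U+(b^n\cdot\nabla)U=\lambda U-b^n,\qquad U_1=0 .
\end{equation}
With $\nabla U$ denoting the Jacobian matrix, set
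\[
 \varpi_n(\bar p)=\Big\|\sup_{t\le1}\Big|\int_0^t
 \big[(I+\nabla U)(b-b^n)\big](r,X_r)\,dr\Big|\Big\|_{L_{\bar p}(\Omega)} .
\]
\end{definition}

\begin{theorem}\label{thm.main}
Under Conditions $\mathfrak A$ and $\mathfrak B$, for all $n\ge1$,
$\bar p\in[1,\infty)$ and $\gamma\in(0,1)$,
\begin{equation}\label{main}
 \Big\|\sup_{t\le1}|X^n_t-X_t|\Big\|_{L_{\gamma\bar p}(\Omega)}
 \le N\Big[\|x^n_0-x_0\|_{L_{\bar p}(\Omega)}+n^{-\frac12}
 +\varpi_n(\bar p)\Big],
\end{equation}
where $N$ depends only on
$K_1,\dots,K_5,\alpha,p_0,q_0,p,q,d,\lambda,\bar p,\gamma$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.2]{LL}. The hypotheses on $\sigma$ are the same.
Instead of the second bound in \eqref{tame}, it is assumed there that
\[
 h^{\frac12-\frac1q}\Big(\int_s^t\|b^n_r\|_\infty^q\,dr\Big)^{1/q}
 \le\mu^n(s,t)^\theta\qquad\text{for }0\le t-s\le h,
\]
with a fixed $\theta>0$ and continuous controls satisfying
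$\mu^n(s,t)\le\mu^n(0,1)\le K_4$. By H\"older's inequality this gives
\eqref{tame} with $K_5=K_4^\theta$. Finally, $n^{-1/2}\le n^{-\alpha/2}$.
\end{remark}

Bounds for $\varpi_n$ in various norms of $b-b^n$ form a separate result,
\cite[Theorem 2.3]{LL}, which we neither use nor revisit. We record only the
following case. It lies at the endpoint excluded in \cite[Corollary 2.4(b)]{LL}.

\begin{corollary}\label{cor}
Let $x^n_0=x_0$ and $b^n=b\1_{(|b|\le K_5\sqrt n)}$ with $K_5>0$. Then for every
$m\ge1$ there is $N$, independent of $n$, such that
$\|\sup_{t\le1}|X^n_t-X_t|\|_{L_m(\Omega)}\le Nn^{-1/2}$.
\end{corollary}

We now describe the method. As in \cite{DGL,LL}, Zvonkin's transformation
reduces the theorem to an estimate for the quadrature error
\[
 \int_0^t\big[f_r(X^n_r)-f_r(X^n_{k_n(r)})\big]\,dr,\qquad |f|\le|b^n|,
\]
and this is where the difficulty lies. Adding to this process the conditional
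expectation of its future increment would give a martingale. That conditional
expectation is not explicit, so we add instead the corresponding expression for
Gaussian kernels with frozen covariance. The martingale property then fails only
by a second difference of Gaussian densities. A time $\ell$ steps ahead
contributes to this defect, and to the martingale part, with weight
$\ell^{-3/2}$. These weights are summable, so no logarithm appears.

The second observation is that the Sobolev regularity of $\sigma$ gives
$|a_r(x)-a_r(y)|\les G_r(x)|x-y|$, with $G$ of the same integrability type as a
drift. Freezing the covariance therefore costs the same as dropping a drift of
size $G$, and this drift is automatically tamed because $a$ is bounded. One
computation, Lemma \ref{lem.kernel}, handles both coefficients, and no change of
measure is needed. The H\"older continuity of $a$ enters only through the two
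facts quoted from \cite{XXZZ} in Section \ref{sec.prelim}.

For comparison, the proof in \cite{LL} develops Lebesgue space estimates for the
transition operators of the driftless scheme. It feeds them into a critical
stochastic sewing lemma with controls, removes the resulting singular weights,
and restores the drift by Girsanov's theorem. It ends with a pathwise
Burkholder--Davis--Gundy inequality, a nonlinear stochastic Gr\"onwall lemma and
super-exponential moment bounds. Here the operator estimates are replaced by
Lemma \ref{lem.kernel} and Proposition \ref{prop.gauss}, and the other steps by
classical martingale inequalities. The John--Nirenberg inequality and the
stability theorem used in \cite{Le} are not needed either.

Several ingredients are borrowed. Freezing the covariance at the terminal point
is the parametrix method, applied to discrete schemes in \cite{GK,KM,LM,LL}.
Gaussian bounds like Proposition \ref{prop.gauss} appear in \cite{LM} for
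bounded drifts and in \cite{JM} for additive noise. Correcting an additive
functional into a martingale goes back to Gordin \cite{Gor}. Martingale
decompositions of quadrature errors are used in \cite{Alt}, and a Poisson
corrector is used in the recent central limit theorem \cite{CLT}. The one-sided
maximal inequality in Lemma \ref{lem.G} is applied to singular SDEs in
\cite{GL}, following Caravenna and Crippa. The last step of Section
\ref{sec.proof} is the usual mechanism behind stochastic Gr\"onwall lemmas
\cite{Sch}.

\smallskip\noindent\textbf{Convention.}
We write $\E_s$ and $\Var_s$ for the conditional expectation and variance given
$\cF_s$. Constants implied by $\les$ depend only on the parameters listed in
Theorem \ref{thm.main} and on the order of the moment considered, never on $n$.

\section{Preliminaries}\label{sec.prelim}

We quote two facts from the well-posedness theory of \eqref{sde}. Neither
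involves the scheme. The first is maximal regularity, which is already needed to
define $\varpi_n$. For $\lambda\ge1$ and $f\in\LL^q_p$, the problem
$\partial_tu+\frac12a:\nabla^2u=\lambda u-f$, $u_1=0$, has a unique solution
with $u,\partial_tu,\nabla^2u\in\LL^q_p$. It is continuous, and
\begin{equation}\label{maxreg}
 \lambda^\kappa\sup_{t\le1}\big(\|u_t\|_\infty+\|\nabla u_t\|_\infty\big)
 +\|\partial_tu\|_{\LL^q_p}+\|\nabla^2u\|_{\LL^q_p}\le C\|f\|_{\LL^q_p},
\end{equation}
where $\kappa,C>0$ depend only on $d,p,q,K_1,K_2,\alpha$. This is
\cite[Section 3]{XXZZ} combined with the Sobolev embedding; see also
\cite[Lemma 2.2]{GL}. The second fact is Krylov's estimate: for some finite
$C'$,
\begin{equation}\label{krylov}
 \E\int_0^1|f_r(X_r)|\,dr\le C'\|f\|_{\LL^q_p}\qquad\text{for all }f\in\LL^q_p .
\end{equation}
This is \cite[Theorem 1.1]{XXZZ}, after conditioning on $x_0$ and replacing
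$\sigma$ by $a^{1/2}$, which only changes the driving Brownian motion. The value
of $C'$ plays no role.

\begin{lemma}\label{lem.U}
There is $\lambda_0$, independent of $n$, such that for $\lambda\ge\lambda_0$
equation \eqref{pde} has a unique solution in the above class. It satisfies
$|\nabla U|\le\frac12$ and $\|\nabla^2U\|_{\LL^q_p}\les1$.
\end{lemma}

\begin{proof}
Map $v$ to the solution $u$ with $f=b^n+(b^n\cdot\nabla)v$. If
$CK_4\lambda^{-\kappa}\le\frac13$, then by \eqref{maxreg} this map is a
contraction for the norm $\sup_t(\|v_t\|_\infty+\|\nabla v_t\|_\infty)$ and
preserves the ball of radius $\frac12$. Its fixed point is $U$, and
\eqref{maxreg} bounds $\nabla^2U$.
\end{proof}

Besides the Burkholder--Davis--Gundy (BDG) inequality, we use three classical
inequalities.
\begin{itemize}
\item \emph{Gaussian Poincar\'e inequality.} If $\xi$ is a Gaussian vector with
covariance at most $cI$ and $u$ is $C^1$ with bounded gradient, then
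$\Var u(\xi)\le c\,\E|\nabla u(\xi)|^2$.
\item \emph{Burkholder's inequality} \cite[Theorem 21.1]{Bur}. If $\eta_i$ is
$\cF_{t_{i+1}}$-measurable, $|\eta_i|\le c$ and $m\ge2$, then
\begin{equation}\label{burk}
 \Big\|\max_j\Big|\sum_{i<j}(\eta_i-\E_{t_i}\eta_i)\Big|\Big\|_{L_m(\Omega)}
 \le C_m\Big(\Big\|\sum_i\Var_{t_i}\eta_i\Big\|_{L_{m/2}(\Omega)}^{1/2}+c\Big).
\end{equation}
\item \emph{Lenglart's inequality} \cite[Proposition IV.4.7]{RY}. Let
$0\le\xi\le H+M$, where all three processes are continuous, adapted and start
from $0$, $H$ is nondecreasing and $M$ is a local martingale. Then
$\E\sup_{t\le1}\xi_t^{1/2}\le3\,\E H_1^{1/2}$.
\end{itemize}

\begin{lemma}[Khasminskii]\label{lem.khas}
Let $\nu$ be a finite measure on $[S,T]$ and let $\xi\ge0$ be progressively
measurable. If $\E_s\int_{[s,T]}\xi\,d\nu\le K$ for all $s\in[S,T]$, then
$\E_S(\int_{[S,T]}\xi\,d\nu)^m\le m!\,K^m$ for all integers $m\ge1$.
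\end{lemma}

\begin{proof}
The $m$-th power is at most
$m!\int_{r_1\le\dots\le r_m}\xi_{r_1}\cdots\xi_{r_m}\,d\nu^{\otimes m}$.
Condition on $\cF_{r_{m-1}}$, integrate out $r_m$, and repeat.
\end{proof}

The next lemma collects all the irregular quantities into one function. Let
$\Gamma_\tau$ be the centered Gaussian density on $\Rd$ with covariance
$4K_1\tau I$. We will often use that
\begin{equation}\label{semigroup}
 \Gamma_\tau*\Gamma_{\tau'}=\Gamma_{\tau+\tau'},\qquad\text{and}\qquad
 \Gamma_{\tau'}\le2^{d/2}\Gamma_\tau\quad\text{if }\tau/2\le\tau'\le\tau .
\end{equation}

\begin{lemma}\label{lem.G}
There is a Borel function $G:[0,1]\times\Rd\to[0,\infty]$ such that for a.e.\
$r$ and all $x\ne y$,
\begin{equation}\label{G}
\begin{gathered}
 |b^n_r(x)|+|\nabla^2U_r(x)|\le G_r(x),\\
 |\sigma_r(x)-\sigma_r(y)|+|\nabla U_r(x)-\nabla U_r(y)|\le G_r(x)|x-y| .
\end{gathered}
\end{equation}
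The function $\Lambda_r(\tau)=\|\Gamma_\tau*G_r^2\|_\infty$ is nonincreasing in
$\tau$, and for some $\eps\in(0,1)$ independent of $n$,
\begin{equation}\label{kato}
 \sup_{s\in[0,1]}\int_0^1|r-s|^{-\eps}\Lambda_r\big(|r-s|/4\big)\,dr\les1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\rho\in(d,p\wedge p_0)$ and let $\mathcal M$ be the Hardy--Littlewood
maximal operator. For continuous $F\in W^{1,\rho}_{\rm loc}(\Rd)$, Morrey's
inequality \cite[Section 4.5.3]{EG} on the ball with center $x$ and radius
$2|x-y|$ gives
\[
 |F(x)-F(y)|\le F^\sharp(x)|x-y|,\qquad
 F^\sharp:=C_{d,\rho}\big(\mathcal M|\nabla F|^\rho\big)^{1/\rho}.
\]
Hence \eqref{G} holds for $G=G'+G''$, where
$G'=|b^n|+|\nabla^2U|+(\nabla U)^\sharp$ and $G''=\sigma^\sharp$. Since
$\mathcal M$ is bounded on $L_{p/\rho}$ and on $L_{p_0/\rho}$, we have
$\|G'\|_{\LL^q_p}+\|G''\|_{\LL^{q_0}_{p_0}}\les1$. Monotonicity of $\Lambda_r$
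follows from \eqref{semigroup}. As $p,p_0\ge2$, H\"older's inequality in space
gives
\[
 \Lambda_r(\tau)\les\tau^{-d/p}\|G'_r\|_{L_p(\Rd)}^2
 +\tau^{-d/p_0}\|G''_r\|_{L_{p_0}(\Rd)}^2 .
\]
H\"older's inequality in time now yields \eqref{kato} whenever
$0<\eps<1-\max\big(\frac dp+\frac2q,\frac d{p_0}+\frac2{q_0}\big)$.
\end{proof}

\section{Analysis of the discrete paths}\label{sec.discrete}

From now on, $Y_i=X^n_{t_i}$ and $\hat X_r=X^n_{k_n(r)}$. The goal of this
section is the following quadrature estimate.

\begin{theorem}\label{thm.quad}
Let $f:[0,1]\times\Rd\to\R$ be Borel with $|f|\le|b^n|$. Then for every $m\ge2$,
\[
 \Big\|\sup_{t\le1}\Big|\int_0^t\big[f_r(X^n_r)-f_r(\hat X_r)\big]\,dr\Big|
 \Big\|_{L_m(\Omega)}\les\sqrt h .
\]
\end{theorem}

\subsection{Analytic estimates}

Let $\varphi_\Sigma$ be the centered Gaussian density with covariance $\Sigma$.
Its derivative with respect to $\Sigma$ in a symmetric direction $\Theta$ is
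$\frac12\Theta:\nabla^2\varphi_\Sigma$. If $K_1^{-1}\tau I\le\Sigma\le K_1\tau I$
and $|\mu|\le K_5\sqrt\tau$, then differentiating the density and using
$|z-\mu|^2\ge\frac12|z|^2-|\mu|^2$ gives
\begin{equation}\label{gauss}
 \Big(1+\frac{|z|}{\sqrt\tau}\Big)\big|\nabla^\ell\varphi_\Sigma(z-\mu)\big|
 \les\tau^{-\ell/2}\,\Gamma_\tau(z),\qquad 0\le\ell\le4 .
\end{equation}

Put $a_{s,t}=\int_s^ta_r\,dr$ and $b^n_{s,t}=\int_s^tb^n_r\,dr$. For
$t_i\le s<t\le t_{i+1}$, conditionally on $\cF_s$, the increment $X^n_t-X^n_s$
is Gaussian with covariance $a_{s,t}(Y_i)$ and mean $b^n_{s,t}(Y_i)$. By
\eqref{tame}, $|b^n_{s,t}|\le K_5\sqrt{t-s}$.

For $t\in(t_i,1]$ and $t'=t\wedge t_{i+1}$, define the kernels
\begin{align*}
 P_{i,t}(x,y)&=\varphi_{a_{t_i,t}(y)}(y-x),\\
 Q_{i,t}(x,y)&=\varphi_{a_{t_i,t'}(x)+a_{t',t}(y)}
 \big(y-x-b^n_{t_i,t'}(x)\big),\qquad R_{i,t}=Q_{i,t}-P_{i,t}.
\end{align*}
They act on functions by $P_{i,t}f(x)=\int P_{i,t}(x,y)f(y)\,dy$. We let
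$P_{i,t_i}=Q_{i,t_i}$ be the identity, so that $R_{i,t_i}=0$. Thus $P$ is the
frozen kernel, while $Q$ makes one step of the scheme and is frozen afterwards.
Since means and covariances add under convolution, for bounded Borel $f$ we have
\begin{equation}\label{onestep}
 Q_{i,t}f(Y_i)=
 \begin{cases}
  \E_{t_i}f(X^n_t)&\text{if }t_i\le t\le t_{i+1},\\
  \E_{t_i}P_{i+1,t}f(Y_{i+1})&\text{if }t\ge t_{i+1}.
 \end{cases}
\end{equation}
The error $R$ is measured by
\[
 \beta_i(x)=1\wedge\Big(\int_{I_i}G_r(x)^2\,dr\Big)^{1/2}
 \qquad\text{and}\qquad w_i(t)=1\wedge\frac h{t-t_i}.
\]
By \eqref{tame}, \eqref{G} and direct computation,
\begin{equation}\label{weights}
 \int_{I_i}|b^n_r(x)|^2\,dr\les\beta_i(x)^2,\qquad
 \int_{t_i}^1w_i(r)^{3/2}\,dr\le3h,\qquad
 \sum_{i:\,t_i<r}w_i(r)^{3/2}\le4 .
\end{equation}

\begin{lemma}\label{lem.kernel}
Let $t\in(t_i,1]$, $\tau=t-t_i$ and $z=y-x$. Then
$P_{i,t}(x,y)+Q_{i,t}(x,y)\les\Gamma_\tau(z)$ and
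\begin{align}
 |R_{i,t}(x,y)|&\les\beta_i(x)\,w_i(t)^{1/2}\,\Gamma_\tau(z),\label{R1}\\
 |(R_{i,t}-R_{i,k_n(t)})(x,y)|&\les\beta_i(x)\,w_i(t)^{3/2}\,\Gamma_\tau(z).
 \label{R2}
\end{align}
If $t\ge t_{i+1}$ and $\ell\in\{0,1\}$, then also
\begin{equation}\label{P}
 |\nabla^\ell_x(P_{i,t}-P_{i,k_n(t)})(x,y)|
 \les h^{-\ell/2}\,w_i(t)^{1+\ell/2}\,\Gamma_\tau(z).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{gauss}. Fix $x,y$ and put
\[
 \delta=\tau\wedge h,\qquad\Sigma=a_{t_i,t}(y),\qquad
 \Theta=a_{t_i,t'}(x)-a_{t_i,t'}(y),\qquad\mu=b^n_{t_i,t'}(x).
\]
We have $|\Theta|\les\delta$ because $a$ is bounded. By \eqref{G} and the
Cauchy--Schwarz inequality, also
$|\Theta|\les|z|\sqrt\delta\,(\int_{I_i}G_r(x)^2dr)^{1/2}$. Use the first bound
if $\beta_i(x)=1$ and the second otherwise. Together with \eqref{weights}, this
gives
\[
 |\Theta|\les\beta_i(x)\sqrt\delta\,(\sqrt\tau+|z|),\qquad
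 |\mu|\les\beta_i(x)\sqrt\delta .
\]
For $\ell\in\{0,2\}$, consider
\begin{align*}
 \Delta^\ell_t&:=\nabla^\ell\varphi_{\Sigma+\Theta}(z-\mu)
 -\nabla^\ell\varphi_\Sigma(z)\\
 &=\int_0^1\big(\tfrac12\Theta:\nabla^2-\mu\cdot\nabla\big)
 \nabla^\ell\varphi_{\Sigma+\vartheta\Theta}(z-\vartheta\mu)\,d\vartheta .
\end{align*}
By convexity, \eqref{gauss} applies to $\Sigma+\vartheta\Theta$ and
$\vartheta\mu$. Since $\delta/\tau=w_i(t)$, we obtain
\begin{equation}\label{Delta}
 |\Delta^\ell_t|\les\beta_i(x)\,w_i(t)^{1/2}\,\tau^{-\ell/2}\,\Gamma_\tau(z).
\end{equation}
As $\Delta^0_t=R_{i,t}(x,y)$, this proves \eqref{R1}. It also proves \eqref{R2}
for $t<t_{i+1}$, where $w_i(t)=1$ and $R_{i,k_n(t)}=0$.

For $t\ge t_{i+1}$, only $\Sigma$ depends on $t$. Hence
\begin{align*}
 (R_{i,t}-R_{i,k_n(t)})(x,y)&=\frac12\int_{k_n(t)}^ta_s(y):\Delta^2_s\,ds,\\
 (P_{i,t}-P_{i,k_n(t)})(x,y)&=\frac12\int_{k_n(t)}^t
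 a_s(y):\nabla^2\varphi_{a_{t_i,s}(y)}(y-x)\,ds .
\end{align*}
The interval of integration has length at most $h$, and on it
$\tau/2\le s-t_i\le\tau$. Thus \eqref{R2} and \eqref{P} follow from
\eqref{Delta}, \eqref{gauss} and \eqref{semigroup}.
\end{proof}

\begin{proposition}\label{prop.gauss}
For $0\le s<t\le1$ and Borel $f\ge0$, we have
$\E_sf(X^n_t)\les\Gamma_{t-s}*f(X^n_s)$.
\end{proposition}

\begin{proof}
Let $C(s,t)$ be the best constant in this inequality; it suffices to consider
bounded $f$. By \eqref{gauss}, $C(s,t)\les1$ if $[s,t]$ lies in one cell
$[t_i,t_{i+1}]$. By \eqref{semigroup}, $C(s,t)\le C(s,u)C(u,t)$ for $s<u<t$.

Let $s=t_j<t$ be grid points, and let $i$ range over the indices with
$s<t_i<t$. Telescoping $P_{i,t}f(Y_i)$ and using \eqref{onestep}, we get
\[
 \E_sf(X^n_t)=Q_{j,t}f(Y_j)+\sum_i\E_sR_{i,t}f(Y_i).
\]
Put $\tau_i=(t_i-s)(t-t_i)/(t-s)$. As a function of $z$, the product
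$\Gamma_{t_i-s}(z-x)\Gamma_{t-t_i}(y-z)$ equals $\Gamma_{t-s}(y-x)$ times a
translate of $\Gamma_{\tau_i}$. Therefore Lemma \ref{lem.kernel} gives
\[
 C(s,t)\les1+\sum_iC(s,t_i)\,w_i(t)^{1/2}\,\|\Gamma_{\tau_i}*\beta_i\|_\infty .
\]
Let $\rho(r)=(r-s)\wedge(t-r)$. For $r\in I_i$ we have $t-t_i\ge\rho(r)$ and
$t_i-s\ge\rho(r)/2$, hence $\tau_i\ge\rho(r)/4$. By Jensen's inequality,
$\|\Gamma_{\tau_i}*\beta_i\|_\infty^2\le\int_{I_i}\Lambda_r(\rho(r)/4)\,dr$. The
Cauchy--Schwarz inequality and \eqref{kato} then yield
\[
 \Big(\sum_iw_i(t)^{1/2}\|\Gamma_{\tau_i}*\beta_i\|_\infty\Big)^2
 \le\sum_i\frac h{(t-t_i)^{1-\eps}}
 \int_s^t\frac{\Lambda_r(\rho(r)/4)}{\rho(r)^{\eps}}\,dr\les(t-s)^\eps .
\]
So $C(s,t)\le N_0+N_0(t-s)^{\eps/2}\max_iC(s,t_i)$ with $N_0\les1$. Define
$\delta_0$ by $N_0\delta_0^{\eps/2}=\frac12$. By induction on $t$, we have
$C(s,t)\le2N_0$ for grid points with $t-s\le\delta_0$. Any subinterval of
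$[0,1]$ splits into at most $3+2/\delta_0$ intervals, each of which is of this
kind or lies in one cell. Submultiplicativity completes the proof.
\end{proof}

\subsection{Moment estimates}

Put $\Phi_i=\int_{t_i}^1w_i(r)^{3/2}\,\Gamma_{r-t_i}*G_r^2\,dr$ and
\begin{gather*}
 A_1=\int_0^1G_r(X^n_r)^2\,dr,\qquad A_2=\sum_{i<n}\beta_i(Y_i)^2,\qquad
 A_3=\sum_{i<n}\Phi_i(Y_i),\\
 A_4=\frac1h\int_0^1\Big(|\sigma_r(X^n_r)-\sigma_r(\hat X_r)|^2
 +|\nabla U_r(X^n_r)-\nabla U_r(\hat X_r)|^2\Big)\,dr .
\end{gather*}

\begin{lemma}\label{lem.A}
For every integer $m\ge1$, we have $\E\big[e^{mA_1}+A_2^m+A_3^m+A_4^m\big]\les1$.
\end{lemma}

\begin{proof}
Proposition \ref{prop.gauss}, together with \eqref{semigroup}, \eqref{kato} and
\eqref{weights}, gives
\begin{align*}
 \E_s\int_s^tG_r(X^n_r)^2\,dr&\les\int_s^t\Lambda_r(r-s)\,dr\les(t-s)^\eps,\\
 \E_{t_j}\sum_{i\ge j}\beta_i(Y_i)^2
 &\les1+\int_{t_{j+1}}^1\Lambda_r(k_n(r)-t_j)\,dr\les1,\\
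 \E_{t_j}\sum_{i\ge j}\Phi_i(Y_i)
 &\les\int_{t_j}^1\sum_{i:\,t_i<r}w_i(r)^{3/2}\,\Lambda_r(r-t_j)\,dr\les1 .
\end{align*}
In the second line we used $\beta_j\le1$ and $k_n(r)-t_j\ge(r-t_j)/2$. Lemma
\ref{lem.khas}, with the counting measure on the grid, now bounds the moments of
$A_2$ and $A_3$. With Lebesgue measure, it shows that
$\E_S\exp(m\int_S^TG_r(X^n_r)^2dr)\le2$ whenever $T-S$ is below a threshold
independent of $n$. Conditioning successively over such intervals bounds
$\E e^{mA_1}$.

Let $\zeta_i=1+h^{-1}\sup_{r\in I_i}|X^n_r-Y_i|^2$. By \eqref{tame} and the BDG
inequality, $\E_{t_i}\zeta_i^{2m}\les1$. On $I_i$, the integrand of $A_4$ is
bounded by a constant, and also by $h\zeta_iG_r(Y_i)^2$ in view of \eqref{G}.
Hence $A_4\les\sum_i\beta_i(Y_i)^2\zeta_i$. H\"older's inequality for this sum
gives $A_4^m\les A_2^{m-1/2}(\sum_i\beta_i(Y_i)^2\zeta_i^{2m})^{1/2}$, so that
\[
 (\E A_4^m)^2\les\E A_2^{2m-1}\cdot
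 \E\sum_i\beta_i(Y_i)^2\,\E_{t_i}\zeta_i^{2m}\les1 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm.quad}]
Define the corrector and the corrected increments by
\begin{align*}
 v_i&=\int_{t_i}^1(P_{i,r}-P_{i,k_n(r)})f_r\,dr,\qquad v_n=0,\\
 \eta_i&=\int_{I_i}\big[f_r(X^n_r)-f_r(Y_i)\big]\,dr+v_{i+1}(Y_{i+1})-v_i(Y_i).
\end{align*}
We will use repeatedly that $|f|\le G$ and
$(\Gamma_\tau*G_r)^2\le\Gamma_\tau*G_r^2$.

\emph{Step 1: the corrector is small.} By \eqref{tame},
$\int_{I_i}\|f_r\|_\infty\,dr\le K_5\sqrt h$. Hence Lemma \ref{lem.kernel} gives
\[
 \|v_i\|_\infty\les\sqrt h+\int_{t_{i+1}}^1w_i(r)\,\Lambda_r(r-t_i)^{1/2}\,dr
 \les\sqrt h,
\]
where the last bound follows from the Cauchy--Schwarz inequality,
\eqref{weights} and \eqref{kato}. Consequently $|\eta_i|\les\sqrt h$. Since the
terms $v_i(Y_i)$ telescope,
\begin{equation}\label{reduce}
 \sup_{t\le1}\Big|\int_0^t\big[f_r(X^n_r)-f_r(\hat X_r)\big]\,dr\Big|
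 \les\sqrt h+\sum_i|\E_{t_i}\eta_i|
 +\max_j\Big|\sum_{i<j}(\eta_i-\E_{t_i}\eta_i)\Big| .
\end{equation}

\emph{Step 2: conditional means.} By \eqref{onestep},
\[
 \E_{t_i}\eta_i=\int_{t_i}^1(Q_{i,r}-Q_{i,k_n(r)})f_r(Y_i)\,dr-v_i(Y_i)
 =\int_{t_i}^1(R_{i,r}-R_{i,k_n(r)})f_r(Y_i)\,dr .
\]
By \eqref{R2}, the Cauchy--Schwarz inequality and \eqref{weights}, we get
$|\E_{t_i}\eta_i|\les\sqrt h\,\beta_i(Y_i)\Phi_i(Y_i)^{1/2}$. Therefore
$\sum_i|\E_{t_i}\eta_i|\les\sqrt h\,(A_2+A_3)$.

\emph{Step 3: conditional variances.} Up to $\cF_{t_i}$-measurable terms,
$\eta_i$ equals $\eta_i'+u_i(Y_{i+1})$, where
\begin{align*}
 \eta_i'&=\int_{I_i}f_r(X^n_r)\,dr
 +\int_{I_{i+1}}(P_{i+1,r}f_r-f_r)(Y_{i+1})\,dr,\\
 u_i&=\int_{t_{i+2}}^1(P_{i+1,r}-P_{i+1,k_n(r)})f_r\,dr,
\end{align*}
and times beyond $1$ are omitted. By the Cauchy--Schwarz inequality, the bound
$P_{i+1,r}(x,y)\les\Gamma_{r-t_{i+1}}(y-x)$, Proposition \ref{prop.gauss} and
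\eqref{semigroup},
\[
 \E_{t_i}|\eta_i'|^2\les h\int_{I_i\cup I_{i+1}}\Gamma_{r-t_i}*G_r^2(Y_i)\,dr
 \les h\,\Phi_i(Y_i),
\]
since $w_i\ge\frac12$ on these two cells. On $[t_{i+2},1]$ we have
$w_{i+1}\le2w_i$. So \eqref{P} with $\ell=1$ and \eqref{weights} give
\[
 |\nabla u_i|^2\les\frac1h\Big(\int_{t_{i+2}}^1w_i(r)^{3/2}\,
 \Gamma_{r-t_{i+1}}*G_r\,dr\Big)^2
 \les\int_{t_{i+2}}^1w_i(r)^{3/2}\,\Gamma_{r-t_{i+1}}*G_r^2\,dr .
\]
Given $\cF_{t_i}$, the vector $Y_{i+1}$ is Gaussian with covariance at most
$K_1hI$. The Poincar\'e inequality and Proposition \ref{prop.gauss} yield
\[
 \Var_{t_i}u_i(Y_{i+1})\le K_1h\,\E_{t_i}|\nabla u_i(Y_{i+1})|^2
 \les h\,\Phi_i(Y_i).
\]
Thus $\sum_i\Var_{t_i}\eta_i\les hA_3$. The theorem now follows from
\eqref{reduce}, Step 2, \eqref{burk} and Lemma \ref{lem.A}.
\end{proof}

\section{Proof of the main results}\label{sec.proof}

\begin{proof}[\bf Proof of Theorem \ref{thm.main}]
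\emph{Step 1: Zvonkin's transformation.} Put $J=I+\nabla U$ and
\[
 Z_t=X_t+U_t(X_t)-X^n_t-U_t(X^n_t),\qquad\text{so that}\qquad
 \tfrac12|X_t-X^n_t|\le|Z_t|\le\tfrac32|X_t-X^n_t| .
\]
By Proposition \ref{prop.gauss}, estimate \eqref{krylov} also holds for $X^n$.
Hence It\^o's formula applies to $U$ along both processes. Indeed, the
derivatives of the mollifications of $U$ converge in $\LL^q_p$, so they converge
in $L_1([0,1]\times\Omega)$ along the paths. The gradients stay bounded, so the
first order terms converge by dominated convergence.

Using \eqref{pde}, we find $Z=W+V$, where
\[
 W_t=\lambda\int_0^t\big[U_r(X_r)-U_r(X^n_r)\big]\,dr
 +\int_0^t\big[(J\sigma)_r(X_r)-(J\sigma)_r(X^n_r)\big]\,dB_r
\]
and $V=Z_0+V^1+\dots+V^5$ with
\begin{align*}
 V^1_t&=\int_0^t\big[J(b-b^n)\big]_r(X_r)\,dr,\\
 V^2_t&=\int_0^t\big[(Jb^n)_r(X^n_r)-(Jb^n)_r(\hat X_r)\big]\,dr,\\
 V^3_t&=\int_0^t\big[J_r(\hat X_r)-J_r(X^n_r)\big]b^n_r(\hat X_r)\,dr,\\
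 V^4_t&=\frac12\int_0^t\big[a_r(X^n_r)-a_r(\hat X_r)\big]:\nabla^2U_r(X^n_r)\,dr,\\
 V^5_t&=\int_0^tJ_r(X^n_r)\big[\sigma_r(X^n_r)-\sigma_r(\hat X_r)\big]\,dB_r .
\end{align*}
The term $V^1$ is the one defining $\varpi_n$. Theorem \ref{thm.quad}, applied
to the components of $\frac23Jb^n$, controls $V^2$. By the Cauchy--Schwarz
inequality, \eqref{weights} and \eqref{G}, we have
$|V^3_t|\les(hA_4A_2)^{1/2}$ and $|V^4_t|\les(hA_4A_1)^{1/2}$. The quadratic
variation of $V^5$ is $\les hA_4$. Write $V^*=\sup_{t\le1}|V_t|$. Then Lemma
\ref{lem.A} and the BDG inequality give
\begin{equation}\label{V}
 \|V^*\|_{L_{\bar p}(\Omega)}
 \les\|x^n_0-x_0\|_{L_{\bar p}(\Omega)}+\varpi_n(\bar p)+\sqrt h .
\end{equation}

\emph{Step 2: stability.} By \eqref{G} with $x=X^n_r$, both integrands in $W$
are bounded by a constant times $(1+G_r(X^n_r))(|W_r|+|V_r|)$. Let $m=2\bar p$.
By It\^o's formula and Young's inequality, the drift of $|W|^m$ is at most
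$(|W_r|^m+|V_r|^m)\,dL_r$, where
\[
 L_t=c\int_0^t\big(1+G_r(X^n_r)^2\big)\,dr
\]
for some constant $c\les1$. Hence, with a continuous local martingale $M$
starting from $0$,
\[
 e^{-L_t}|W_t|^m\le\int_0^te^{-L_r}|V_r|^m\,dL_r+M_t .
\]
The integral is at most $(V^*)^m$, so Lenglart's inequality gives
\[
 \E\Big[e^{-L_1/2}\sup_{t\le1}|W_t|^{\bar p}\Big]\le3\,\E(V^*)^{\bar p}.
\]
By Lemma \ref{lem.A}, all exponential moments of $L_1=c(1+A_1)$ are bounded
uniformly in $n$. H\"older's inequality therefore yields
$\|\sup_t|W_t|\|_{L_{\gamma\bar p}(\Omega)}\les\|V^*\|_{L_{\bar p}(\Omega)}$.
Since $|X_t-X^n_t|\le2|W_t|+2V^*$, estimate \eqref{main} follows from \eqref{V}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Condition $\mathfrak B$ holds with $K_4=\|b\|_{\LL^q_p}$. By \eqref{krylov} and
dominated convergence, $\varpi_n(1)\to0$. So $X^n\to X$ uniformly in
probability, by Theorem \ref{thm.main}. The bound of Proposition
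\ref{prop.gauss} thus passes to $X$, first for bounded continuous $f\ge0$ and
then for all Borel $f\ge0$. In particular,
\[
 \E_s\int_s^1|b_r(X_r)|^2\,dr
 \les\int_s^1(r-s)^{-d/p}\|b_r\|_{L_p(\Rd)}^2\,dr\les1 .
\]
Since $|b-b^n|\le|b|^2/(K_5\sqrt n)$, Lemma \ref{lem.khas} gives
$\varpi_n(2m)\les n^{-1/2}$. Apply Theorem \ref{thm.main} with $\bar p=2m$ and
$\gamma=\frac12$.
\end{proof}

\end{document}
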